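# Almost inner derivations of semisimple Lie superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Serganova and Vaintrob proved that every almost inner derivation of a finite-dimensional simple complex Lie superalgebra is inner. We extend this to semisimple Lie superalgebras. The only restriction excludes certain minimal ideals $\Lambda(n)\otimes\mathfrak g$, with $n>0$ and $\mathfrak g$ one of eight small simple superalgebras. Some restriction is necessary: we construct a semisimple Lie superalgebra of dimension $(8|8)$, with socle $\Lambda(2)\otimes\mathfrak{sl}_2$, that has a non-inner almost inner derivation. The main tool is a theorem on stabilizers of functions in an arbitrary transitive subalgebra of $W(n)$.

## 1. Introduction

All algebras are finite-dimensional over $\mathbb C$. A derivation $D$ of a Lie superalgebra $L$ is *almost inner* if $Dx\in[L,x]$ for every homogeneous $x\in L$. The even and odd parts of an almost inner derivation are almost inner.

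### Previous results

For Lie algebras, this notion was introduced by Gordon and Wilson [GW] and studied systematically by Burde, Dekimpe and Verbeke [BDV]. Serganova and Vaintrob introduced the super version. Answering a question of Kunyavskii, they proved the following.

> **Theorem** [SV, Theorem 4.1]. Every almost inner derivation of a simple Lie superalgebra is inner.

For quasireductive superalgebras with trivial centre, they also show that odd almost inner derivations are inner, and they indicate a reduction of the even case to a question about conical orbits [SV, §5]. Later work of Hao and Chen [HC] concerns ordinary derivations. I know of no previous result for general semisimple Lie superalgebras.

### New results

A Lie superalgebra is *semisimple* if it has no nonzero solvable ideal. Its minimal ideals have the form $\Lambda(n)\otimes\mathfrak g$, where $\mathfrak g$ is simple and $\Lambda(n)$ is the Grassmann algebra on $n\ge0$ generators. Their sum is the *socle*.

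This class is much larger than the class of sums of simple superalgebras. For example, for any linear Lie algebra $\mathfrak a\subset\mathfrak{gl}(V)$, the superalgebra $(\Lambda(V)\otimes\mathfrak{sl}_3)\rtimes(V^*\rtimes\mathfrak a)$, with $V^*$ odd, is semisimple.

Call $\Lambda(n)\otimes\mathfrak g$ **small** if either

- $n\ge2$ and $\mathfrak g$ is one of $\mathfrak{sl}_2$, $\mathfrak{osp}(1|2)$, $\mathfrak{spe}(4)$, $\mathfrak{spe}(5)$, $SH(5)$; or
- $n\ge1$ and $\mathfrak g$ is one of $\mathfrak{psl}(2|2)$, $\mathfrak{psq}(3)$, $\mathfrak{spe}(3)$.

The notation for simple superalgebras is that of [SV].

**Theorem A.** *Let $L$ be a semisimple Lie superalgebra with no small minimal ideal. Then every almost inner derivation of $L$ is inner. More precisely, for each homogeneous non-inner derivation $D$ there is an odd element $x$ of the socle with $Dx\notin[L,x]$.*

No condition is imposed on the number of minimal ideals or on the quotient by the socle. A simple ideal is never small. Theorem A therefore covers every semisimple superalgebra whose socle is a sum of simple superalgebras. In particular it contains [SV, Theorem 4.1], which our proof does not use.

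**Theorem B.** *There is a semisimple Lie superalgebra of dimension $(8|8)$, with socle $\Lambda(2)\otimes\mathfrak{sl}_2$, that has an odd non-inner almost inner derivation.*

Together these give an exact answer when $\mathfrak g$ is a Lie algebra.

**Corollary C.** *Let $\mathfrak g$ be a simple Lie algebra. A semisimple Lie superalgebra with socle of the form $\bigoplus_i\Lambda(n_i)\otimes\mathfrak g$ and with a non-inner almost inner derivation exists if and only if $\mathfrak g\cong\mathfrak{sl}_2$. In that case the least possible value of $\max_i n_i$ is $2$.*

I do not determine whether the other seven superalgebras in the list give counterexamples.

The proof of Theorem A has two parts. In §3 we find, for any transitive algebra of vector fields, a few functions whose stabilizer lies in the nontrivial isotypic part for a Levi subalgebra. This step uses no classification. In §4 we encode such functions in a single odd element of $\Lambda(n)\otimes\mathfrak g$. The two parts are combined in §5, and §6 proves Theorem B.

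## 2. Preliminaries

Subalgebras are $\mathbb Z_2$-graded, and tensor products obey the sign rule. Write $\Lambda=\Lambda(n)=\Lambda(V)$, with maximal ideal $\mathfrak m$, and
$$W=W(n)=\operatorname{Der}\Lambda=\bigoplus_{d\ge-1}W_d,\qquad W_d=\Lambda^{d+1}V\otimes V^*.$$
The components of a vector field in $W_{-1}=V^*$ and $W_0=\mathfrak{gl}(V)$ are its *constant* and *linear* parts. A subalgebra of $W$ is *transitive* if it projects onto $W_{-1}$.

We use two known results.

**Structure theorem** (Kac [K, Theorem 6], Cheng [C]). *Let $L$ be semisimple. Its socle is $I=\bigoplus_iI_i$, where $I_i=\Lambda(n_i)\otimes\mathfrak g_i$ and $\mathfrak g_i$ is simple. The adjoint action gives inclusions*
$$I\subset L\subset\operatorname{Der}I=\bigoplus_i\operatorname{Der}I_i,\qquad \operatorname{Der}I_i=(\Lambda(n_i)\otimes\operatorname{Der}\mathfrak g_i)\rtimes W(n_i),$$
*and the image of $L$ in each $W(n_i)$ is transitive. Conversely, every subalgebra between $I$ and $\operatorname{Der}I$ with transitive images is semisimple with socle $I$.*

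**Derivations of simple superalgebras** ([K, Proposition 5.1.2]; see [SV, §3] for a proof). *The simple superalgebras with $\operatorname{Out}\mathfrak g:=\operatorname{Der}\mathfrak g/\mathfrak g\neq0$ are the following.*

- $\mathfrak{psl}(k|k)$, $k\ge3$, with $\operatorname{Der}\mathfrak g=\mathfrak{gl}(k|k)/\mathbb C1$.
- $\mathfrak{spe}(N)$, $N\ge3$, with $\operatorname{Der}\mathfrak g=\mathfrak{pe}(N)$.
- $\mathfrak{psq}(N)$, $N\ge3$, with $\operatorname{Der}\mathfrak g=\mathfrak q(N)/\mathbb C1$.
- $S(N)$, $N\ge4$, with $\operatorname{Der}\mathfrak g=S(N)\rtimes\mathbb CE$.
- $SH(N)$, $N\ge5$, with $\operatorname{Der}\mathfrak g=H(N)\rtimes\mathbb CE$.
- $\mathfrak{psl}(2|2)$, with $\operatorname{Der}\mathfrak g=\mathfrak{psl}(2|2)\rtimes\mathfrak{sl}_2$.

Here $E$ is the grading derivation. In particular, $\operatorname{Out}\mathfrak g$ is solvable unless $\mathfrak g\cong\mathfrak{psl}(2|2)$.

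If $\mathfrak s$ is a semisimple Lie algebra (possibly zero) and $M$ is an $\mathfrak s$-module, then $[\mathfrak s,M]$ denotes the sum of the nontrivial isotypic components of $M$. For a submodule $M'$,
$$M'\cap[\mathfrak s,M]=[\mathfrak s,M'].\tag{1}$$

## 3. Stabilizers in transitive algebras of vector fields

For $f,g\in\Lambda$ and $Y\in\Lambda_{\bar1}\otimes\mathfrak{gl}_2$, put
$$\operatorname{St}(f,g)=\{X\in W: Xf=Xg=0\},\qquad \operatorname{St}(Y)=\{X\in W: X(Y)\in[\Lambda\otimes\mathfrak{gl}_2,Y]\}.$$

**Theorem 3.1.** *Let $\mathfrak k\subset W$ be transitive, and let $\mathfrak s$ be a Levi subalgebra of $\mathfrak k_{\bar0}$.*

(a) *There are $f\in\mathfrak m_{\bar1}$ and $g\in\mathfrak m_{\bar0}$ with $\mathfrak k\cap\operatorname{St}(f,g)\subset[\mathfrak s,W]$.*

(b) *There is $Y\in\Lambda_{\bar1}\otimes\mathfrak{gl}_2$ with $\mathfrak k\cap\operatorname{St}(Y)\subset[\mathfrak s,W]$.*

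The case $n=0$ is trivial, so assume $n>0$.

### 3.1. A lemma on linear Lie algebras

The following is a linear-algebra form of the local structure theorem of Brion, Luna and Vust [BLV]. We give a direct proof.

**Lemma 3.2.** *Let $\mathfrak a\subset\mathfrak{gl}(V)$ be any Lie subalgebra. There is a decomposition $V=V_1\oplus\dots\oplus V_r$ into nonzero subspaces such that*
$$\mathfrak l:=\bigoplus_j\mathfrak{sl}(V_j)\subset\mathfrak a\qquad\text{and}\qquad\mathfrak a\cap\mathfrak u=0,\quad\text{where }\ \mathfrak u:=\bigoplus_{i<j}\operatorname{Hom}(V_j,V_i).$$

*Proof.* We induct on $\dim V$. For $v\ne0$ put
$$\Phi(v)=\{\phi\in V^*:\phi(v)=0,\ v\otimes\phi\in\mathfrak a\}.$$
Choose $v_0$ with $d=\dim\Phi(v_0)$ minimal. Choose a basis $\phi_1,\dots,\phi_d$ of $\Phi(v_0)$ and vectors $v_1,\dots,v_d$ with $\phi_i(v_j)=\delta_{ij}$. Put
$$V_1=\langle v_0,\dots,v_d\rangle,\qquad\mathfrak a'=\{a\in\mathfrak a:aV_1=0\}.$$
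We claim that $\mathfrak a'$ acts faithfully on $V/V_1$. For $d=0$ this is the statement $\Phi(v_0)=0$.

Let $d\ge1$ and $1\le i\le d$. If $\psi\in\Phi(v_i)$ and $\psi(v_0)=0$, then
$$[v_0\otimes\phi_i,\,v_i\otimes\psi]=v_0\otimes\psi.$$
Hence $\psi$ lies in $\Phi(v_0)\cap v_i^\perp$, which has the basis $\phi_j$ with $1\le j\le d$, $j\ne i$. Since $\dim\Phi(v_i)\ge d$, the space $\Phi(v_i)$ must contain all these $\phi_j$, together with a form that does not vanish on $v_0$. In particular there is $\phi_0\in\Phi(v_1)$ with $\phi_0(v_j)=\delta_{0j}$.

Thus $\mathfrak a$ contains $v_1\otimes\phi_0$ and all $v_i\otimes\phi_j$ with $i\ge0$, $j\ge1$, $i\ne j$. These generate $\mathfrak{sl}(V_1)$, acting by zero on the complement $V'=\bigcap_{j=0}^d\ker\phi_j$.

For $a\in\mathfrak a'$ and $b\in\mathfrak{sl}(V_1)$ we have $ba=[b,a]\in\mathfrak a'$. Iterating, $ba\in\mathfrak a'$ for every $b\in\operatorname{End}(V_1)$. Taking $b=v_0\otimes\phi_j$ shows that $\phi_j\circ a\in\Phi(v_0)$. This form vanishes on $V_1$, so it is zero. Hence $\mathfrak a'V\subset V'$, which proves the claim.

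Apply induction to $\mathfrak a'\subset\mathfrak{gl}(V/V_1)$. We obtain a decomposition of $V/V_1$ and a semisimple subalgebra $\mathfrak l'\subset\mathfrak a'$. If $d=0$, let $V'$ be any $\mathfrak l'$-stable complement to $V_1$. In either case, lift the decomposition to $V'=V_2\oplus\dots\oplus V_r$. Then $\mathfrak l\subset\mathfrak a$. An element of $\mathfrak a\cap\mathfrak u$ lies in $\mathfrak a'$ and, by induction, acts by zero on $V/V_1$. It is therefore zero. ∎

### 3.2. Degeneration to triangular vector fields

By complete reducibility, we can choose the generating space $V\subset\Lambda_{\bar1}$ to be $\mathfrak s$-stable. Then $\mathfrak s\subset\mathfrak{gl}(V)$, and $\mathfrak s$ is a Levi subalgebra of the Lie algebra $\mathfrak a$ of linear parts of elements of $\mathfrak k_{\bar0}$.

Apply Lemma 3.2 to $\mathfrak a$. By Malcev's theorem, after replacing each $V_j$ by $e^aV_j$ for a suitable $a\in\mathfrak a$, we have $\mathfrak l\subset\mathfrak s$. It now suffices to prove Theorem 3.1 with $[\mathfrak l,W]$ in place of $[\mathfrak s,W]$. We shall use only the following facts:
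$$\mathfrak k\text{ is transitive},\qquad\mathfrak l\subset\mathfrak k,\qquad\mathfrak a\cap\mathfrak u=0.\tag{2}$$

Let $T\subset GL(V)$ be the torus of maps that are scalar on each $V_j$. Replacing $\mathfrak k$ by a conjugate $\tau\mathfrak k$, with $\tau\in T$, affects neither (2) nor the statement to be proved.

Put $B_j=\Lambda(V_j\oplus\dots\oplus V_r)$, $B_{r+1}=\mathbb C$, and
$$P=\{X\in W: XB_j\subset B_j\text{ for all }j\}.$$

**Lemma 3.3.** *Let $\mathfrak l'\subset\mathfrak l$ be semisimple. Let $M\subset W$ be an $\mathfrak l'$-submodule whose space of invariants satisfies $M^{\mathfrak l'}\cap P=0$. Then $\tau\mathfrak k\cap M\subset[\mathfrak l,W]$ for some $\tau\in T$.*

*Proof.* We take limits in the Grassmannian of $W$. The limit of a subspace under a one-parameter group, as $\lambda\to0$, is spanned by the lowest-weight components of its elements.

First let $\lambda$ act on $V$ as a scalar. The limit $\mathfrak k'$ of $\mathfrak k$ is a $\mathbb Z$-graded subalgebra with $\mathfrak k'_{-1}=V^*$ and $\mathfrak k'_0=\mathfrak a$.

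Next let $\lambda$ act on $V_j$ by $\lambda^{-j}$, and let $\mathfrak k''$ be the limit of $\mathfrak k'$. It is a $\mathbb Z$-graded subalgebra that contains $V^*$ and lies in the closure of $T\mathfrak k$. The positive-weight part of $\mathfrak{gl}(V)$ is $\mathfrak u$. Since $\mathfrak a\cap\mathfrak u=0$, all weights of $\mathfrak k''_0$ are nonpositive. This means $\mathfrak k''_0\subset P$.

In fact $\mathfrak k''\subset P$. Otherwise, in a basis adapted to the $V_j$, there are $X\in\mathfrak k''_d$ and $v\in V_j$ such that some monomial of $Xv$ contains a variable from $V_i$ with $i<j$. Bracket $X$ with the partial derivatives in the other $d$ variables of this monomial. The result is an element of $\mathfrak k''_0$ outside $P$, a contradiction.

Therefore $\mathfrak k''\cap M^{\mathfrak l'}=0$. This is an open condition, so $\tau\mathfrak k\cap M^{\mathfrak l'}=0$ for some $\tau\in T$. The $\mathfrak l'$-module $\tau\mathfrak k\cap M$ then has no nonzero invariants, so it lies in $[\mathfrak l',W]\subset[\mathfrak l,W]$. ∎

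### 3.3. Proof of Theorem 3.1(a)

We use the following observation. Suppose $\Lambda=\Lambda(U)\otimes C$, where $m=\dim U\ge2$ and $C$ is generated by the remaining variables. Let $w$ span $\Lambda^mU$. The irreducible $\mathfrak{sl}(U)$-module $\Lambda^iU$ is isomorphic to $U$ only for $i=1$. So if $X\in W$ commutes with $\mathfrak{sl}(U)$, Schur's lemma gives $c\in C$ such that
$$Xv=cv\quad(v\in U),\qquad Xw=mcw.\tag{3}$$

Let $m_j=\dim V_j$, and let $w_j$ span $\Lambda^{m_j}V_j$. Set $f_{r+1}=g_{r+1}=0$ and
$$(f_j,g_j)=\begin{cases}(w_j,\ g_{j+1}+w_jf_{j+1})&\text{if }m_j\text{ is odd},\\(f_{j+1},\ g_{j+1}+w_j)&\text{if }m_j\text{ is even}.\end{cases}$$
These are $\mathfrak l$-invariant elements of $B_j\cap\mathfrak m$, with $f_j$ odd and $g_j$ even.

**Lemma 3.4.** *If a homogeneous $X\in P$ commutes with $\bigoplus_{i\ge j}\mathfrak{sl}(V_i)$ and kills $f_j$ and $g_j$, then $XB_j=0$.*

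*Proof.* Use downward induction on $j$. Note that $Xf_{j+1}$ and $Xg_{j+1}$ lie in $B_{j+1}$.

If $m_j$ is odd, then $Xw_j=0$. Hence $XV_j=0$, trivially for $m_j=1$ and by (3) otherwise. Now $0=Xg_j=Xg_{j+1}\pm w_jXf_{j+1}$, so $X$ kills $f_{j+1}$ and $g_{j+1}$.

If $m_j$ is even, then $Xf_{j+1}=0$. Also (3) holds with $c\in B_{j+1}$, and $0=Xg_j=Xg_{j+1}+m_jcw_j$. Hence $Xg_{j+1}=0$ and $c=0$, so $XV_j=0$.

In both cases induction gives $XB_{j+1}=0$. ∎

Part (a) follows from Lemma 3.3 with $\mathfrak l'=\mathfrak l$ and $M=\operatorname{St}(f_1,g_1)$.

### 3.4. Proof of Theorem 3.1(b)

Write $B=B_2$, $f=f_2$ and $g=g_2$. If $Y$ is diagonal, then every matrix in $[\Lambda\otimes\mathfrak{gl}_2,Y]$ has zero diagonal. In that case $\operatorname{St}(Y)$ consists of the fields that kill both entries of $Y$.

**Case 1: $m_1$ is odd.** Take $Y=\operatorname{diag}(w_1,\ f+w_1g)$. Let $X\in P\cap\operatorname{St}(Y)$ be homogeneous and $\mathfrak l$-invariant. As above, $X$ kills $V_1$, $f$ and $g$, so $X=0$ by Lemma 3.4. Apply Lemma 3.3 with $M=\operatorname{St}(Y)$.

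**Case 2: $m_1\ge4$ is even.** Write $V_1=\mathbb C\xi\oplus U$, and let $w$ span the top exterior power of $U$. Take
$$Y=\operatorname{diag}(\xi,\ w+f+\xi g),\qquad\mathfrak l'=\mathfrak{sl}(U)\oplus\bigoplus_{j\ge2}\mathfrak{sl}(V_j).$$
Let $X\in P\cap\operatorname{St}(Y)$ be homogeneous and $\mathfrak l'$-invariant. Then $X\xi=0$, and (3) gives
$$(m_1-1)cw+Xf\pm\xi Xg=0,\qquad c\in\Lambda(\xi)\otimes B.$$
Since $Xf,Xg\in B$, we get $c=Xf=Xg=0$. So $X=0$ by Lemma 3.4. Apply Lemma 3.3 with $M=\operatorname{St}(Y)$.

**Case 3: $m_1=2$.** Let $V_1=\langle\xi,\eta\rangle$, $J=V_1\Lambda$, and $h=\xi\partial_\xi-\eta\partial_\eta\in\mathfrak l$. The summands of
$$\Lambda=B\oplus\xi B\oplus\eta B\oplus J^2$$
have $h$-weights $0,1,-1,0$. Since $h\in\mathfrak k$, the weight components of an element of $\mathfrak k$ lie in $\mathfrak k$. Put
$$M=\{X\in W: XV_1=0,\ Xf\in J,\ Xg\in J\}.$$
This is an $\mathfrak l$-submodule. As $J\cap B=0$, Lemma 3.4 gives $M^{\mathfrak l}\cap P=0$. By Lemma 3.3 we may assume that $\mathfrak k\cap M\subset[\mathfrak l,W]$.

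*Claim. If $Z\in\mathfrak k$ has weight $\pm1$ and preserves $J$, then $ZV_1\subset J^2$ and $ZB=0$.*

By symmetry, assume that $Z$ is homogeneous of weight $1$. Comparing weights gives $Z\xi=0$, $Z\eta\in J^2$ and $ZJ^2=0$. It also gives $Zb=\xi\,\bar Zb$ for $b\in B$, where $\bar Z\in\operatorname{Der}B$.

Let $\partial$ be a constant vector field in the variables of $B$. By transitivity there is an odd $Q\in\mathfrak k$ of weight $0$ with constant part $\partial$. It preserves $J$, and it induces a derivation $\bar Q$ of $B=\Lambda/J$ with constant part $\partial$. Also $Q\xi=\rho\xi$ for some odd $\rho\in B$. The element $[Q,Z]$ again satisfies the hypotheses of the claim, and the Leibniz rule gives
$$\overline{[Q,Z]}=-[\bar Q,\bar Z]-\rho\bar Z.$$
Suppose $\bar Z\ne0$, with lowest term $\bar Z_d$ of degree $d$. If $d\ge0$, choose $\partial$ with $[\partial,\bar Z_d]\ne0$. Replacing $Z$ by $[Q,Z]$ then lowers $d$ by one. We eventually reach a homogeneous $Z$ for which $\bar Z$ has a nonzero constant part $\partial'$. This $Z$ is even, and its linear part is $\xi\partial'\in\mathfrak a\cap\mathfrak u$. This contradicts (2) and proves the claim.

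Now take
$$Y=\begin{pmatrix}F&\xi\\\eta&F\end{pmatrix},\qquad F=f+\xi+\eta g.$$
Let $X\in\mathfrak k\cap\operatorname{St}(Y)$ be homogeneous, say $X(Y)=[t,Y]$. The trace and the off-diagonal entries of this equation give
$$XF=0,\qquad X\xi=\gamma\xi,\qquad X\eta=-\gamma\eta,$$
where $\gamma=t_{11}-t_{22}\in\Lambda$. It follows that $X=X_{-1}+X_0+X_1$, where $X_i\in\mathfrak k$ has $h$-weight $i$ and preserves $J$.

By the claim, $X_{\pm1}F\in J^2$, so $X_0F\in J^2$. Let $\gamma_0$ be the $B$-component of $\gamma$, and let $\bar X_0$ be the derivation of $B=\Lambda/J$ induced by $X_0$. Then $X_0\xi=\gamma_0\xi$ and $X_0\eta=-\gamma_0\eta$. Reducing $X_0F$ modulo $J^2$ gives
$$\bar X_0f+\gamma_0\xi-\gamma_0\eta g\pm\eta\,\bar X_0g=0.$$
Hence $\bar X_0f=\gamma_0=\bar X_0g=0$. Thus $X_0\in\mathfrak k\cap M\subset[\mathfrak l,W]$. Finally, $X_{\pm1}=\pm[h,X_{\pm1}]\in[\mathfrak l,W]$. This completes the proof of Theorem 3.1. ∎

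## 4. Encoding functions in one odd element

Let $\mathfrak g$ be simple, and put
$$I=\Lambda\otimes\mathfrak g,\qquad\mathfrak O=\operatorname{Der}I/I=(\Lambda\otimes\operatorname{Out}\mathfrak g)\rtimes W.$$
For odd $x\in I$, let $\mathfrak c(x)$ be the image in $\mathfrak O$ of the annihilator of $x$ in $\operatorname{Der}I$. It is spanned by the classes of the homogeneous solutions $t+X$ of
$$[t,x]+X(x)=0,\qquad t\in\Lambda\otimes\operatorname{Der}\mathfrak g,\quad X\in W.\tag{4}$$
The inclusion $\mathfrak c(x)\subset W$ means that (4) forces $t\in I$.

**Proposition 4.1.** *Suppose that $I$ is not small and $\mathfrak g\not\cong\mathfrak{psl}(2|2)$. Then at least one of the following holds.*

(A) *For all $f\in\mathfrak m_{\bar1}$ and $g\in\mathfrak m_{\bar0}$ there is an odd $x\in I$ with $\mathfrak c(x)\subset\operatorname{St}(f,g)$.*

(B) *For every $Y\in\Lambda_{\bar1}\otimes\mathfrak{gl}_2$ there is an odd $x\in I$ with $\mathfrak c(x)\subset\operatorname{St}(Y)$.*

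*Proof.* Both statements hold if some odd $x$ has $\mathfrak c(x)=0$. When $n=1$, we write $\xi$ for the generator of $\Lambda$.

We use one remark repeatedly. Suppose that $\mathfrak{gl}_2$ is embedded in the even part of a Lie superalgebra $\mathfrak h$ and acts completely reducibly on $\mathfrak h$. Projecting along an invariant complement to $\mathfrak{gl}_2$ shows that, for $Y\in\Lambda_{\bar1}\otimes\mathfrak{gl}_2$,
$$X(Y)\in[\Lambda\otimes\mathfrak h,Y]\ \Longrightarrow\ X\in\operatorname{St}(Y).\tag{5}$$
Such an embedding exists whenever $\mathfrak h$ contains a nonabelian reductive Lie algebra of rank at least $2$ that acts completely reducibly on $\mathfrak h$. Take a root $\mathfrak{sl}_2$ together with a nonzero Cartan element in the kernel of that root.

**1. The case $\operatorname{Der}\mathfrak g=\mathfrak g$.** By Kac's classification, $\mathfrak g$ is a simple Lie algebra, a basic classical superalgebra, $W(N)$ with $N\ge3$, or $\tilde S(N)$ with $N\ge4$. The reductive subalgebra $\mathfrak g$, $\mathfrak g_{\bar0}$, $\mathfrak{gl}_N$ or $\mathfrak{sl}_N$, respectively, is nonabelian and acts completely reducibly. Its rank is at least $2$ unless $\mathfrak g$ is $\mathfrak{sl}_2$ or $\mathfrak{osp}(1|2)$. Outside these two cases, $x=Y$ gives (B) by (5).

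In the two remaining cases $n\le1$. If $n=0$, then $\mathfrak O=0$. If $n=1$, take $x=\xi h$, where $h\ne0$ is a Cartan element. Since $h\notin[\mathfrak g,h]$, equation (4) forces $X\xi=0$. So $\mathfrak c(x)=0$.

**2. The case $\mathfrak g=\mathfrak{psl}(k|k)$, $k\ge3$.** We first make a computation valid for every $k\ge1$. Write elements of $\Lambda\otimes\operatorname{Mat}(k|k)$ as $t=\sum t_{ij}e_{ij}$, where $t_{ij}\in\Lambda\otimes\operatorname{Mat}_k$ and the $e_{ij}$ are the matrix units of $\operatorname{Mat}(1|1)$. Put $\pi=e_{12}+e_{21}$. For $Y\in\Lambda_{\bar1}\otimes\mathfrak{sl}_k$, put
$$x_Y=\pi+Ye_{11}.$$
By the sign rule, $x_Y^{-1}=\pi+Ye_{22}$. We claim that, for homogeneous $t+X$ and $c\in\Lambda$,
$$[t,x_Y]+X(x_Y)=c\cdot1\ \Longrightarrow\ X(Y)\in[\Lambda\otimes\mathfrak{gl}_k,Y]\ \text{ and }\ \operatorname{str}t=0.\tag{6}$$

The partial supertrace $t\mapsto t_{11}-t_{22}$ kills both $[t,\pi]$ and $c\cdot1$. Applying it to the equation gives $[t_{11},Y]+X(Y)=0$.

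Next, multiply the equation on the right by $x_Y^{-1}$ and take the supertrace. Since $x_Y$ is odd, $\operatorname{str}([t,x_Y]x_Y^{-1})=2\operatorname{str}t$. The other two terms vanish, because $X(x_Y)x_Y^{-1}=X(Y)e_{12}$ and $\operatorname{str}x_Y^{-1}=-\operatorname{tr}Y=0$. This proves (6).

For $k\ge3$, embed $\mathfrak{gl}_2$ in $\mathfrak{sl}_k$ as above, and let $x$ be the image of $x_Y$ in $I$. Then (5) and (6) give (B).

**3. The case $\mathfrak g=\mathfrak{spe}(N)$, $N\ge3$.** Let $k=\lfloor N/2\rfloor$. Choose two dual isotropic subspaces of dimension $(k|k)$ in $\mathbb C^{N|N}$. Let $z\in\mathfrak{pe}(N)$ act on them by $1$ and $-1$, and by $0$ on their orthogonal complement. The centralizer of $z$ is $\mathfrak{gl}(k|k)\oplus\mathfrak{pe}(N-2k)$. The supertrace of $\mathfrak{pe}(N)$ restricts to $2\operatorname{str}$ on $\mathfrak{gl}(k|k)$. The algebra $\mathfrak{pe}(1)$ has an even basis vector $\epsilon$ and an odd basis vector $b$, with $[\epsilon,b]=2b$ and $[b,b]=0$.

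Take $x=x_Y$ if $N$ is even, and $x=x_Y+b$ if $N$ is odd. In (4) we may replace $t$ by its component of $z$-weight $0$, which has the same supertrace. The $\mathfrak{pe}(1)$-component of (4), if present, shows that the coefficient of $\epsilon$ in $t$ vanishes. Together with (6), this gives $t\in I$ and $X(Y)\in[\Lambda\otimes\mathfrak{gl}_k,Y]$.

For $N\ge6$ we have $k\ge3$, and (B) follows from (5). For $N=4,5$ and $n=1$, the choice $Y=\xi\operatorname{diag}(1,-1)$ gives $\mathfrak c(x)=0$. For $n=0$ and any $N\ge3$, the choice $Y=0$ gives $\mathfrak c(x)=0$.

**4. The case $\mathfrak g=\mathfrak{psq}(N)$, $N\ge3$.** Write elements of $\Lambda\otimes\mathfrak q(N)$ as $A+C\pi$, where $A,C\in\Lambda\otimes\operatorname{Mat}_N$ and $\pi$ is odd with $\pi^2=1$. The class of $A+C\pi$ lies in $I$ exactly when $\operatorname{tr}C=0$.

Let $N\ge4$, and let $\zeta_1,\dots,\zeta_{N-2}$ be the $(N-2)$-th roots of unity. Put
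$$H=\operatorname{diag}\bigl(1,-1,(1+g)\zeta_1,\dots,(1+g)\zeta_{N-2}\bigr),\qquad u=E_{12}+E_{21},\qquad x=H\pi+fu.$$
Then $\operatorname{tr}H=\operatorname{tr}H^{-1}=0$. This condition is borrowed from [SV, §4]. For $t=A+C\pi$, equation (4) says that, for some $c\in\Lambda$,
$$[A,H]-[C,u]f+X(H)=0,\qquad CH+HC+[A,u]f+X(f)u=c\cdot1.$$

The $(3,3)$ entry of the first equation gives $Xg=0$. Its $(1,2)$ and $(2,1)$ entries give $A_{12},A_{21}\in\Lambda f$. As $f^2=0$, the matrix $[A,u]f$ therefore has zero diagonal.

The sum of the $(1,2)$ and $(2,1)$ entries of the second equation gives $Xf=0$. Its diagonal gives $2C_{ii}H_{ii}=c$, so $\operatorname{tr}C=\frac c2\operatorname{tr}H^{-1}=0$. This proves (A).

If $N=3$, then $n=0$. Take $x=H\pi$, where $H$ is diagonal with the three cube roots of unity as entries. The same diagonal computation gives $\mathfrak c(x)=0$.

**5. The case $\mathfrak g=S(N)$, $N\ge4$.** Use odd coordinates $\theta_1,\dots,\theta_N$. The graded algebra $\operatorname{Der}\mathfrak g\subset W(N)$ differs from $\mathfrak g$ only in degree $0$, where it is $\mathfrak{gl}_N$. Put
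$$h=\theta_1\partial_1-\theta_2\partial_2,\qquad h'=\theta_1\partial_1+\theta_2\partial_2,\qquad U=\langle\theta_3,\dots,\theta_N\rangle.$$
Choose an invertible operator $A$ on $\langle\theta_4,\dots,\theta_N\rangle$ with trace $-2$ and cyclic vector $\theta_4$, for example a suitable companion matrix. View $A$ as a linear vector field, and set
$$y=\theta_4h+\theta_3(h'+A)+\theta_1\theta_2(\partial_4+g\partial_3),\qquad x=fh+y.$$
Each summand is divergence-free, so $x\in I$.

Since $[h,x]=0$, we may replace $t$ in (4) by its component of $h$-weight $0$. This does not change $t$ modulo $I$, and now $[t,fh]=0$. Let $t_d$ denote the component of $t$ of degree $d$.

The degree $0$ part of (4) is $[t_{-1},y]+X(f)h=0$, where $t_{-1}\in\sum_{i\ge3}\Lambda\partial_i$. We have
$$[\partial_3,y]=h'+A,\qquad[\partial_4,y]=h-\theta_3[\partial_4,A],\qquad[\partial_i,y]=-\theta_3[\partial_i,A]\quad(i>4).$$
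Since $A$ is invertible, these vectors together with $h$ are linearly independent. Hence $Xf=0$.

Write $t_0=\alpha h+\beta h'+b$ with $b\in\Lambda\otimes\mathfrak{gl}(U)$. The degree $1$ part of (4) has components in $Uh$, in $Uh'$, in $\Lambda^2U\otimes U^*$ and in $\theta_1\theta_2U^*$. They give
$$b\theta_4=0,\qquad b\theta_3=0,\qquad[b,\theta_3A]=0,$$
$$2\beta(\partial_4+g\partial_3)+[b,\partial_4+g\partial_3]+X(g)\partial_3=0.$$
By the first three equations, $b$ induces an operator on $U/\mathbb C\theta_3$ that commutes with $A$ and kills the cyclic vector $\theta_4$. This operator is zero, so $\operatorname{tr}b=0$. Evaluating the last equation on $\theta_4$ and then on $\theta_3$ gives $\beta=0$ and $Xg=0$. Hence $\operatorname{tr}t_0=0$, so $t\in I$. This proves (A).

**6. The case $\mathfrak g=SH(N)$, $N\ge5$.** Realize $H(N)$ as $\Lambda(\theta_1,\dots,\theta_N)/\mathbb C$ with the Poisson bracket $\{\theta_i,\theta_j\}=\delta_{ij}$. Then $\mathfrak g$ is spanned by the monomials of degrees $1,\dots,N-1$, and $E$ acts in degree $d$ by $d-2$. Below, degree means degree in the $\theta_i$.

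Let $l=\min(5,N-1)$. For $u\in\Lambda_{\bar1}\otimes\Lambda^3\langle\theta_1,\dots,\theta_l\rangle$, put
$$x=(1+u)\theta_N.$$
The element $u$ is even, and $u^2=0$ because $l<6$. Write $t=a+b\theta_N+eE$, where $e\in\Lambda$ and $a,b$ do not involve $\theta_N$. Equation (4) becomes
$$b(1+u)=c\ \text{ for some }c\in\Lambda,\qquad\{a,u\}+e(2u-1)+X(u)=0.$$
So $b=c(1-u)$ has degree at most $3$, and $b\theta_N$ has no term of degree $N$. The degree $0$ part of the second equation gives $e=0$. Hence $t\in I$.

Now take the degree $3$ part of the second equation and set $\theta_i=0$ for $i>l$. We obtain
$$X(u)\in\{\Lambda\otimes\mathfrak{so}_l,\,u\},\qquad\mathfrak{so}_l=\Lambda^2\langle\theta_1,\dots,\theta_l\rangle.$$
For $N\ge6$ we have $l=5$, and $\Lambda^3\mathbb C^5$ is the adjoint module of $\mathfrak{so}_5$. Embed $\mathfrak{gl}_2$ in $\mathfrak{so}_5$, and let $u$ correspond to $Y$. Then (5) gives (B).

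For $N=5$ and $n=1$, take $u=\xi\theta_1\theta_2\theta_3$. The monomial $\theta_1\theta_2\theta_3$ does not occur in any element of $\{\mathfrak{so}_4,\theta_1\theta_2\theta_3\}$, so $X\xi=0$ and $\mathfrak c(x)=0$. For $N=5$ and $n=0$, take $u=0$.

By the list in §2, this covers all cases. ∎

## 5. Proof of Theorem A

We first treat a single minimal ideal, in the notation of §4.

**Lemma 5.1.** *Suppose that $I=\Lambda\otimes\mathfrak g$ is not small. Let $\mathfrak K\subset\mathfrak O$ be a subalgebra whose image $\mathfrak k$ in $W$ is transitive, and let $\mathfrak s$ be a Levi subalgebra of $\mathfrak K_{\bar0}$. Then there is an odd $x\in I$ with*
$$\mathfrak K\cap\mathfrak c(x)\subset[\mathfrak s,\mathfrak O].$$

*Proof.* Suppose first that $\mathfrak g\not\cong\mathfrak{psl}(2|2)$. Then $\mathfrak R=\Lambda\otimes\operatorname{Out}\mathfrak g$ is a solvable ideal of $\mathfrak O$. Let $\mathfrak s'$ be the image of $\mathfrak s$ in $W$. Both $\mathfrak s$ and $\mathfrak s'$ are Levi subalgebras of $\mathfrak R_{\bar0}\rtimes\mathfrak s'$. By Malcev's theorem, $e^{\operatorname{ad}z}\mathfrak s=\mathfrak s'$ for some $z\in\mathfrak R_{\bar0}$.

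Lift $z$ to an even derivation of $I$ and exponentiate. The resulting automorphism of $I$ induces $e^{\operatorname{ad}z}$ on $\mathfrak O$ and does not change $\mathfrak k$. We may therefore assume $\mathfrak s\subset W$, so that $\mathfrak s$ is a Levi subalgebra of $\mathfrak k_{\bar0}$. Note that $\mathfrak K\cap W\subset\mathfrak k$. The lemma now follows from Theorem 3.1(a) if Proposition 4.1(A) holds, and from Theorem 3.1(b) if Proposition 4.1(B) holds.

Now let $\mathfrak g=\mathfrak{psl}(2|2)$. Then $n=0$ and $\mathfrak O=\mathfrak{sl}_2$. If $\mathfrak K=\mathfrak{sl}_2$, any $x$ works. Otherwise $\mathfrak K$ is solvable and preserves a line $\ell\subset\mathbb C^2$.

We have $\mathfrak g_{\bar1}=\operatorname{Mat}_2\otimes\mathbb C^2$. The algebra $(\operatorname{Der}\mathfrak g)_{\bar0}=\mathfrak{sl}_2^{\oplus3}$ acts on it by
$$(a,b,c)(m\otimes v)=(am-mb)\otimes v+m\otimes cv,$$
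where $c$ is the outer component. Take $x=1\otimes v$ with $v\notin\ell$. If $(a,b,c)$ kills $x$, then taking the trace in the first factor gives $cv=0$. If also $c\in\mathfrak K$, then $c$ is traceless, kills $v$ and preserves $\ell$. So $c=0$, and $\mathfrak K\cap\mathfrak c(x)=0$. ∎

*Proof of Theorem A.* Let $I=\bigoplus_iI_i$ be the socle, and regard $L$ as a subalgebra of $\operatorname{Der}I$. Let $D$ be a homogeneous non-inner derivation of $L$.

Since $I=[I,I]$ is an ideal, $D$ preserves $I$. Put $\delta=D|_I$. The Leibniz rule gives $[\delta,y]=Dy$ in $\operatorname{Der}I$ for every $y\in L$. So $\delta$ normalizes $L$, and $\delta\notin L$. Define the subalgebras
$$\tilde L=L+\mathbb C\delta+\mathbb C[\delta,\delta],\qquad\mathfrak K=\tilde L/I\ \subset\ \bigoplus_i\mathfrak O_i,$$
where $\mathfrak O_i=\operatorname{Der}I_i/I_i$. Let $\mathfrak s$ be a Levi subalgebra of $\mathfrak K_{\bar0}$. The ideal $L/I$ of $\mathfrak K$ has solvable quotient, so it contains $\mathfrak s$. Hence
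$$[\mathfrak s,\mathfrak K]\subset L/I.$$

Let $\mathfrak K_i$ be the projection of $\mathfrak K$ to $\mathfrak O_i$. Its image in $W(n_i)$ is transitive, and $\mathfrak s$ projects onto a Levi subalgebra of its even part. By Lemma 5.1 there are odd elements $x_i\in I_i$ with
$$\mathfrak K_i\cap\mathfrak c(x_i)\subset[\mathfrak s,\mathfrak O_i].$$

Put $x=\sum_ix_i$, and suppose that $Dx=[a,x]$ for some $a\in L$. Then $\delta-a$ kills every $x_i$. By (1), its class modulo $I$ lies in
$$\mathfrak K\cap\bigoplus_i[\mathfrak s,\mathfrak O_i]=[\mathfrak s,\mathfrak K]\subset L/I.$$
This gives $\delta\in L$, a contradiction. Therefore $Dx\notin[L,x]$. ∎

## 6. Proof of Theorem B

Let $\Lambda=\Lambda(\xi,\eta)$, and put
$$D=\xi\eta\,\partial_\xi,\qquad y=\partial_\eta-D,\qquad\mathfrak k=\langle\xi\partial_\xi,\ \eta\partial_\xi,\ \partial_\xi,\ y\rangle\subset W(2).$$
The first three fields span a subalgebra, and
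$$[y,y]=2\xi\partial_\xi,\qquad[y,\partial_\xi]=-\eta\partial_\xi,\qquad[y,\eta\partial_\xi]=\partial_\xi,\qquad[y,\xi\partial_\xi]=0.$$
So $\mathfrak k$ is a transitive subalgebra of dimension $(2|2)$. By the structure theorem,
$$L=(\Lambda\otimes\mathfrak{sl}_2)\rtimes\mathfrak k$$
is semisimple, of dimension $(8|8)$, with socle $\Lambda\otimes\mathfrak{sl}_2$.

Inside $\operatorname{Der}(\Lambda\otimes\mathfrak{sl}_2)$ we have
$$[D,L_{\bar0}]=0,\qquad[D,\partial_\xi]=\eta\partial_\xi,\qquad[D,y]=-\xi\partial_\xi,\qquad[D,D]=0.$$
Thus $D$ normalizes $L$. Since $D\notin L$ and $L+\mathbb CD$ acts faithfully on the socle, $\operatorname{ad}D$ is an odd non-inner derivation of $L$.

This derivation vanishes on even elements. To show that it is almost inner, it suffices to find, for each odd $x\in L$, an element
$$z\in(L+\mathbb CD)\setminus L\qquad\text{with}\qquad[z,x]=0.$$
Note that $\partial_\eta\equiv D\pmod L$. Write
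$$x=\alpha y+\beta\partial_\xi+\xi a+\eta b,\qquad\alpha,\beta\in\mathbb C,\quad a,b\in\mathfrak{sl}_2.$$

**Case $\alpha\ne0$.** Scale $x$ so that $\alpha=1$. The automorphism $\exp\operatorname{ad}(\beta\eta\partial_\xi)$ preserves $L$, fixes $D$, and sends $y+\beta\partial_\xi$ to $y$. So we may assume $\beta=0$. Take
$$z=\partial_\eta+D+\xi a-\eta b\equiv2D\pmod L.$$
We have $[\partial_\eta+D,\,y]=0$ and $[\xi a-\eta b,\,\xi a+\eta b]=0$. Therefore
$$[z,x]=(\partial_\eta+D)(\xi a+\eta b)+y(\xi a-\eta b)=(b+\xi\eta a)+(-\xi\eta a-b)=0.$$

**Case $\alpha=0$, $\beta\ne0$.** Scale $x$ so that $\beta=1$, and take $z=\partial_\eta-\xi b$. Then $[z,x]=b-b-\xi\eta[b,b]=0$.

**Case $\alpha=\beta=0$.** If $a=0$, take $z=D$. If $b=ca$ with $c\in\mathbb C$, take $z=\partial_\eta-c\,\partial_\xi$.

Otherwise $a$ and $b$ are linearly independent. With respect to the Killing form, $[\mathfrak{sl}_2,a]=a^\perp$ and $[\mathfrak{sl}_2,b]=b^\perp$. These two planes span $\mathfrak{sl}_2$, so there are $a',b'\in\mathfrak{sl}_2$ with $a+[a',b]+[a,b']=0$. For $z=D+\xi a'+\eta b'$ we get
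$$[z,x]=\xi\eta\,\bigl(a+[a',b]+[a,b']\bigr)=0.$$

Thus $\operatorname{ad}D$ is almost inner. This proves Theorem B. Corollary C follows from Theorems A and B. ∎
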